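# Nichols algebras over solvable groups without classification theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andruskiewitsch, Heckenberger and Vendramin determined, in characteristic zero, the finite-dimensional Nichols algebras supported on a generating conjugacy class of a finite group whose solvable radical differs from its hypercenter. Their proof rests on seven classification theorems for Nichols algebras. We prove the same theorem using none of them. They are replaced by a count of quadratic relations, combined with the general fact that root modules are simple.

## 1. Introduction

A Yetter–Drinfeld module over a finite group $G$ is a $G$-graded $G$-module $V$ with $gV_x=V_{gxg^{-1}}$. Its braiding is $c(u\otimes v)=xv\otimes u$ for $u\in V_x$, and its Nichols algebra is $\mathcal B(V)$.

A *generating class* is a conjugacy class that generates $G$. Suppose that $\operatorname{supp}V$ is a generating class $X$ and that each $V_x$, $x\in X$, is a line with basis $v_x$. Then $V$ is described by the rack $X$ and the cocycle $q_{x,y}$ defined by $xv_y=q_{x,y}v_{xyx^{-1}}$. We write $\operatorname{Aff}(\mathbb F_n,\alpha)$ for the rack $a\triangleright b=(1-\alpha)a+\alpha b$ on $\mathbb F_n$, and $Z^*(G)$ for the hypercenter.

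**Theorem 1** ([AHV, Theorem 1.2]). *Let $G$ be a finite group with $\operatorname{Rad}(G)\ne Z^*(G)$. Let $V$ be a Yetter–Drinfeld module over $G$, over any field of characteristic $0$, whose support $X$ is a generating class. Suppose $\dim\mathcal B(V)<\infty$. Then $\dim V_x=1$ for $x\in X$, so $V$ is absolutely simple. In a suitable basis, $V$ is one of the following.*

**(A)** *$X=\operatorname{Aff}(\mathbb F_p,\alpha)$ with $(p,\alpha)\in\{(3,2),(5,2),(5,3),(7,3),(7,5)\}$, and the cocycle is constant $-1$.*

**(T)** *$X=\{x_1,\dots,x_4\}\cong\operatorname{Aff}(\mathbb F_4,\alpha)$ with $\alpha\notin\mathbb F_2$, and*
$$(x_iv_j)_{i,j}=q\begin{pmatrix}v_1&v_4&v_2&v_3\\ v_3&v_2&\epsilon v_4&\epsilon v_1\\ v_4&\epsilon v_1&v_3&\epsilon v_2\\ v_2&\epsilon v_3&\epsilon v_1&v_4\end{pmatrix},$$
*where $(\epsilon,q)=(1,-1)$ or $(-1,\omega)$ with $\omega^2+\omega+1=0$.*

**(S)** *$X$ is the class of transpositions or of $4$-cycles in $S_4$, and the cocycle is constant $-1$. Or $X$ is the class of transpositions and $q_{\sigma,(ij)}$, for $i<j$, is the sign of $\sigma(j)-\sigma(i)$.*

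**Previous work.** The examples are due to Fomin–Kirillov, Milinski–Schneider, Graña and Heckenberger–Lochmann–Vendramin; see [AHV, §1.2]. The case of prime dimension is due to Heckenberger, Meir and Vendramin [HMV]. The only proof of Theorem 1 that I know of is that of [AHV]. It uses the classification of finite-dimensional Nichols algebras

- of rank two over non-abelian groups [HV1];
- of higher rank over non-abelian groups [HV2];
- of diagonal type in positive characteristic, in ranks two, three and four [WH, W1, W2];
- of Cartan type [H];
- of simple modules of prime dimension [HMV].

It also uses the list of indecomposable quandles of order six.

**What is new.** The proof below uses none of these results and no computer calculation. From the theory of Nichols algebras it takes only the general structure theorems (R1)–(R3) of §2, on which [HV1, HV2] themselves rest. From group theory it takes textbook facts, including Baer's theorem on Engel elements.

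The main step is §4. It realizes certain root modules as explicit quotients of a tensor square, and bounds their dimensions from below on each Hurwitz orbit. Outside the listed cases these modules are too large to be simple, apart from a few small configurations that are excluded directly.

**Borrowed ideas.** Reduction modulo $p$, degeneration along a normal $p$-subgroup, and the use of new primitive elements (Lemmas 2 and 10) come from [HMV, AHV]. They are reproved here. Simplicity of root modules is also the basic constraint in [HS1, HV1], and Lemma 3 sharpens the condition $(xy)^2=(yx)^2$ of [HS1]. Counting relations on Hurwitz orbits comes from [GHV], and racks satisfying braid relations were studied in [HLV]. The three-generator argument in Proposition 8 is Fischer's familiar one for $3$-transpositions.

## 2. Tools

In §§2–6 the field $k$ is algebraically closed and $G$ is finite. A *module* is a finite-dimensional Yetter–Drinfeld module. An ordinary representation is regarded as a module concentrated in degree $1\in G$.

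### Elementary facts

**(E1)** If $S$ is a simple module and $h$ is not central, then
$$(\dim S_h)^2\le \tfrac12[C_G(h):Z(G)].$$
Indeed, $S_h$ is zero or an irreducible representation of $C_G(h)$, on which $\langle h\rangle Z(G)$ acts by scalars.

**(E2)** Let $X\ni x$ be a generating class. Then $X\subseteq G'x$ and $G=G'\langle x\rangle$. In particular, $G$ is cyclic if it is nilpotent. Suppose $\operatorname{supp}M=X$, $M_x=kv$, and $C_{G'}(x)$ fixes $v$. Then the $G'$-translates of $v$ form a basis in which the cocycle is constant.

**(E3)** If $G/Z(G)\cong \mathrm{AGL}_1(p)$ with $p$ an odd prime, then $|G'|=p$. Indeed, the preimage $A$ of the translations is abelian. Writing $G=A\langle x\rangle$, we get $G'=[A,x]\cong A/Z(G)$.

**(E4)** In $\mathrm{Br}_3=\langle x,y\mid xyx=yxy\rangle$ the element $\theta=(xyx)^2=yx^2yx^2$ is central. Imposing $\theta=x^m=1$ gives $A_4$ for $m=3$ and $S_4$ for $m=4$. Imposing only $x^3=1$ gives $\mathrm{SL}_2(3)$, in which $\theta^2=1$. See [CM].

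For a conjugacy class $X$, the *Hurwitz orbits* are the orbits of $(x,y)\mapsto(xyx^{-1},x)$ on $X^2$. This map preserves $xy$ and $\langle x,y\rangle$, and its square is conjugation by $xy$. An orbit has length at most $2$ exactly when $x,y$ commute. It has length $3$ exactly when $x\ne y$ and $xyx=yxy$. In the latter case, if $\dim M_x=1$, we write $\kappa(M)$ for the scalar by which $c^3$ acts on $M_x\otimes M_y$.

### Modules of finite type

Call $M$ *of finite type* if $\dim\mathcal B(M)<\infty$. Equivalently, the quantum symmetrizer $\Omega_n$ vanishes on $M^{\otimes n}$ for some $n$. Since $\Omega_n$ is a sum of products of braidings, this property depends only on the braiding and is unaffected by field extension. For the same reason it passes to braided subspaces, to reductions of lattices, and to the direct sum $M^{ss}$ of the composition factors. In particular, for $x\in K\le G$ we may *restrict* $M$ to the module $\bigoplus_{u\in x^K}M_u$ over $K$.

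**Lemma 2.**

(a) *The primitive elements of a finite-dimensional connected graded bialgebra in the Yetter–Drinfeld category form a module of finite type.*

(b) *Let $\operatorname{char}k=p$, let $P\lhd G$ be a $p$-group, and let $M$ be of finite type. Then $M_P\oplus(k\otimes P/\Phi(P))$ is of finite type over $G/P$. Here $M_P$ is the module of $P$-coinvariants, and its support is the image of $\operatorname{supp}M$.*

*Proof.* (a) For primitive $a_1,\dots,a_n$, the iterated reduced coproduct of $a_1\cdots a_n$ is $\Omega_n(a_1\otimes\dots\otimes a_n)$. The product vanishes for large $n$.

(b) Let $J$ be the kernel of the Hopf algebra map $\mathcal B(M)\#kG\to k[G/P]$. Then $\bigoplus_n J^n/J^{n+1}=R\#k[G/P]$ with $R$ as in (a). Let $I$ be the augmentation ideal of $kP$. The identity $(\gamma-1)m=(\gamma\cdot m-m)\gamma+m(\gamma-1)$ gives
$$J/J^2=(M/IM\oplus I/I^2)\otimes k[G/P].$$
Thus $R^1=M_P\oplus I/I^2$, and $I/I^2\cong k\otimes P/\Phi(P)$ is trivially graded. Apply (a). The claim about the support holds because every nonzero representation of $P$ over $k$ has nonzero coinvariants. ∎

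### The structure theorems

The following results hold in every characteristic.

**(R1) Root modules** ([HS2, §6]; also [HS4, Chapter 14]). Let $M=M_1\oplus\dots\oplus M_r$ be of finite type with each $M_i$ simple, and give $M_i$ the degree $e_i\in\mathbb N^r$. There is a finite set $\Delta\subset\mathbb N^r$ of vectors with coprime coordinates, and one simple module $M_\beta$ of degree $\beta$ for each $\beta\in\Delta$, such that
$$\mathcal B(M)\cong\bigotimes_{\beta\in\Delta}\mathcal B(M_\beta)$$
as graded modules. Each *root module* $M_\beta$ is isomorphic to an entry of a tuple obtained from $(M_1,\dots,M_r)$ by reflections. We put $M_\beta=0$ for $\beta\notin\Delta$.

**(R2) Reflections** ([AHS, §3, especially Theorem 3.12]). For $r=2$, a reflection replaces $(M_1,M_2)$ by $(M_1^*,(\operatorname{ad}M_1)^aM_2)$, where $a$ is maximal with the second entry nonzero. The other reflection exchanges the roles of the indices. The new pair is again a pair of simple modules with sum of finite type, and it has the same $a$. Moreover $a>0$ if and only if $c^2\neq1$ on $M_1\otimes M_2$.

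**(R3) Coinvariants** ([HS3, Proposition 8.6]). For modules $W,Y$, the subspace $E=(\operatorname{ad}\mathcal B(W))(Y)$ of $\mathcal B(W\oplus Y)$ is a Yetter–Drinfeld module over $\mathcal B(W)\#kG$. The action is the adjoint action. The coaction $\delta$ is the coproduct of the bosonization followed by projection in the first factor. One has $\mathcal B(W\oplus Y)\cong\mathcal B(E)\#\mathcal B(W)$.

Call simple modules $M,N$ *partners* if $M\oplus N$ is of finite type, $c^2\ne1$ on $M\otimes N$, and their supports together generate $G$. Reflections preserve these conditions. For the last one, note that the support of $(\operatorname{ad}M)^aN$ contains a product $x_1\cdots x_ay$ with $x_i\in\operatorname{supp}M$ and $y\in\operatorname{supp}N$. Hence:

**(P)** *Every root module of a pair of partners has a partner.*

## 3. Noncommuting supports

Let $M,N$ be simple with $M\oplus N$ of finite type. In degree $(1,1)$, the algebra $\mathcal B(M\oplus N)$ is the image of $1+c$ on $M\otimes N\oplus N\otimes M$. This image is isomorphic to $N\otimes M\oplus L$, where
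$$L=(1-c^2)(M\otimes N).$$
By (R1), $L$ is zero or the root module of degree $(1,1)$.

**Lemma 3.** *Let $M\oplus N$ be of finite type. Suppose $x\in\operatorname{supp}M$ and $y\in\operatorname{supp}N$ do not commute, and put $K=\langle x,y\rangle$. Then $[C_K(xy):Z(K)]=2$. In particular $(xy)^2$ commutes with $x$ and $y$.*

*Proof.* After restriction we may assume that $G=K$ and that $M,N$ are simple. Put $h=xy$ and $n=[C_G(h):Z(G)]\ge2$. There are $n$ pairs $(u,v)$ conjugate to $(x,y)$ under $C_G(h)$. The map $c^2$ permutes the spaces $M_u\otimes N_v$ by conjugating $(u,v)$ by $h$, so it fixes none of them. Hence $\dim L_h\ge n/2$. By (E1), $n^2/4\le n/2$. ∎

When $G/Z(G)$ is a permutation group, we describe elements of $G$ by their images in it.

**Corollary 4.** *Let $M\oplus N$ be of finite type.*

(a) *If $G/Z(G)$ is $A_4$ or $S_4$ and $\operatorname{supp}N$ contains a $3$-cycle, then $\operatorname{supp}M$ contains no permutation of even order.*

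(b) *If $G/Z(G)\cong\mathrm{AGL}_1(n)$ with $n\in\{4,5,7\}$ and $\operatorname{supp}M$ is a generating class, then $\operatorname{supp}N$ is central.*

*Proof.* (a) Suppose $x\in\operatorname{supp}M$ is a permutation of even order. Choose a $3$-cycle $y\in\operatorname{supp}N$ such that $xy$ is a $4$-cycle if $x$ is odd, and a $3$-cycle if $x$ is a double transposition. Both cases contradict Lemma 3.

(b) We may assume $M,N$ simple. Suppose $x\in\operatorname{supp}M$ and $y\in\operatorname{supp}N$ do not commute. The image of $x$ generates a point stabilizer, which is maximal in $\mathrm{AGL}_1(n)$. So $G=\langle x,y\rangle Z(G)$, and Lemma 3 gives $[C_G(xy):Z(G)]=2$.

Cyclic subgroups of $G/Z(G)$ have abelian preimages. Every element of $\mathrm{AGL}_1(n)$ lies in a cyclic subgroup of order at least $3$, except the involutions of $\mathrm{AGL}_1(4)=A_4$. So $n=4$, and the root module $L$ is supported on involutions. By (P) it has a partner. The two supports generate $G$, so that partner is supported on $3$-cycles. This contradicts (a). ∎

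## 4. Counting in degree two

In this section $Y$ is simple with support $X$, and $W=W_1\oplus\dots\oplus W_f$, where $W_i$ is simple and supported on a central element $z_i$. We assume that $W\oplus Y$ is of finite type.

Let $E$ be as in (R3), and put $E^x=(\operatorname{ad}\mathcal B(W))(Y_x)$. Grade $E$ by the *weight* $\nu\in\mathbb N^f$, its multidegree in the $W_i$. Then $E_\nu$ is a module over $G$, and $E^x_\nu$ is its component of degree $z^\nu x$. We have
$$E_0=Y,\qquad E_{e_i}\cong(1-c^2)(W_i\otimes Y).\tag{1}$$

Put $T=E\otimes E$, and let $b(u\otimes u')=u_{(-1)}u'\otimes u_{(0)}$ be the braiding of $E$ over $\mathcal B(W)\#kG$. Thus $\mathcal B^2(E)=T/\ker(1+b)$. Homogeneity of the coproduct gives $\delta(E^x_\nu)\subseteq\sum_\lambda\mathcal B(W)_\lambda z^{\nu-\lambda}x\otimes E^x_{\nu-\lambda}$. Therefore
$$b(E^x_\nu\otimes E^y_{\nu'})\subseteq\sum_{\lambda\in\mathbb N^f}E^{xyx^{-1}}_{\nu'+\lambda}\otimes E^x_{\nu-\lambda}.\tag{2}$$

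Order the weights lexicographically. Put $T^<=\bigoplus_{\nu<\nu'}E_\nu\otimes E_{\nu'}$ and define $T^>$ likewise. By (2), $b(T^<)\subseteq T^>$, so $T^<\cap\ker(1+b)=0$. In each total weight $\mu$ define
$$R_\mu=T_\mu\big/\big(T_\mu^<\oplus\ker(1+b)_\mu\big).$$

**Lemma 5.** *Each $E_\nu$ is zero or a root module. If $\mu\notin2\mathbb N^f$, then $R_\mu$ is zero or a root module. If $\mu=2\nu$, then $\dim R_\mu\le(\dim E_\nu)^2$.*

*Proof.* Take graded characters with coefficients in the Grothendieck ring of modules. By (R1) and (R3),
$$\operatorname{ch}\mathcal B(E)\operatorname{ch}\mathcal B(W)=\prod_\beta\operatorname{ch}\mathcal B(M_\beta).$$
The factors of $Y$-degree zero multiply to $\operatorname{ch}\mathcal B(W)$, and we cancel them. In $Y$-degree one we get $E_\nu\cong M_{(\nu,1)}$. In $Y$-degree two we get
$$[\mathcal B^2(E)_\mu]=[T^<_\mu]+[M_{(\mu,2)}]+[\mathcal B^2(E_{\mu/2})].$$
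The last term occurs only if $\mu\in2\mathbb N^f$, and in that case $(\mu,2)\notin\Delta$. Since $[R_\mu]=[\mathcal B^2(E)_\mu]-[T^<_\mu]$, the lemma follows. ∎

**Lemma 6.** *Let $\mu\notin2\mathbb N^f$ with $T_\mu\ne0$. Put $d_\mu=\dim(E^x\otimes E^y)_\mu$, a positive even number independent of $x,y\in X$.*

(a) *$G$ permutes transitively the Hurwitz orbits of noncommuting pairs.*

(b) *Suppose $G=\langle x,y\rangle$ is non-abelian, with $x,y\in X$. Then*
$$xyx=yxy,\qquad [C_G(xy):Z(G)]=3,\qquad d_\mu=2,\qquad z^\mu xy\in\operatorname{supp}R_\mu .$$

(c) *If moreover $E_{e_1}\neq0$, then $\dim Y_x=\dim E^x_{e_1}=1$ and $\kappa(Y)=-1$.*

*Proof.* By (2), $R_\mu=\bigoplus_O R_{\mu,O}$, where $O$ runs over the Hurwitz orbits. Let $O\ni(x,y)$ have length $\ell$. Then $b$ cyclically permutes the $\ell$ summands of $T_{\mu,O}$, each of dimension $d_\mu$. So the kernel of $1+b$ on $T_{\mu,O}$ is isomorphic to the fixed space of $(-b)^\ell$ on one summand. Also $\dim T^<_{\mu,O}=\ell d_\mu/2$. Hence
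$$\dim R_{\mu,O}\ge(\ell-2)\,d_\mu/2,\quad\text{with equality only if }(-b)^\ell=1\text{ on }T_{\mu,O}.\tag{3}$$
Thus $R_{\mu,O}\ne0$ whenever $\ell\ge3$. Since $R_\mu$ is simple or zero, (a) follows.

For (b), let $C=C_G(xy)$ and let $n$ be the number of $C$-conjugates of $O$. The group $C/Z(G)$ acts freely on the $n\ell$ pairs in these orbits, because each pair generates $G$. Applying (E1) to $R_\mu$ in degree $z^\mu xy$ gives
$$\big(n(\ell-2)d_\mu/2\big)^2\le(n\dim R_{\mu,O})^2\le\tfrac12[C:Z(G)]\le n\ell/2 .$$
This forces $\ell=3$, $n=1$, $d_\mu=2$ and $\dim R_{\mu,O}=1$. The index $[C:Z(G)]$ divides $3$ and is not $1$. This proves (b).

For (c), take $\mu=e_1$. Then $2=d_\mu=2\dim Y_x\dim E^x_{e_1}$. Equality holds in (3), so $b^3=-1$ on $T_{\mu,O}$. The action of $W_1$ commutes with $b$ and maps $Y_x\otimes Y_y$ nontrivially into $T_{\mu,O}$. Since $b=c$ on $Y\otimes Y$, we get $\kappa(Y)=-1$. ∎

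## 5. Adding a representation defined over $\mathbb F_p$

Let $\operatorname{char}k=p$. We study the following hypothesis.

**(H)** *$Y$ is a simple module supported on a generating class $X$ of $G$; $\Gamma$ is a finite $\mathbb F_pG$-module with a nontrivial composition factor; and $Y\oplus(k\otimes\Gamma)$ is of finite type.*

Let $q$ be the scalar by which $x\in X$ acts on $Y_x$. A normal $p$-subgroup $P$ acts trivially on $\Gamma^{ss}$. So Lemma 2(b), followed by passage to a simple quotient of $Y_P$, shows:
$$\text{(H) for }(G,\Gamma)\ \text{ implies }\ \text{(H) for }\big(G/P,\ \Gamma^{ss}\oplus P/\Phi(P)\big).\tag{4}$$

We apply §4 to the nontrivial composition factors $W_1,\dots,W_f$ of $k\otimes\Gamma$, listed with multiplicity. Their sum $W$ is the scalar extension of the nontrivial part of $\Gamma^{ss}$. The braiding of $W$ is the flip, so $\mathcal B(W)=S(W)/(w^p:w\in W)$.

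For $w\in W$ and $u\in E^x$, the Yetter–Drinfeld condition reads
$$\delta(wu)=(w-x\cdot w)\,u_{(-1)}\otimes u_{(0)}+u_{(-1)}\otimes wu_{(0)}.\tag{5}$$
Choose $w_i\in W_i$ not fixed by $x$, and $0\ne v\in Y_x$. By (5), $\delta(w^\nu v)$ has the component $\prod_i(w_i-x\cdot w_i)^{\nu_i}x\otimes v$. Hence
$$E_\nu\ne0\quad\text{if all }\nu_i<p.\tag{6}$$

**Proposition 7.** *Assume (H) with $G$ abelian, so that $X=\{x\}$. Then $\Gamma$ has exactly one nontrivial composition factor. It is $\mathbb F_n$ with $n\in\{3,4,5,7\}$, and $x$ acts on it by a generator of $\mathbb F_n^\times$. Moreover $q=-1$ if $n$ is odd, and $q^3=1$ if $n=4$.*

*Proof.* All simple modules are one-dimensional. Let $x\cdot w_i=\alpha_iw_i$. The multiset of the $\alpha_i\ne1$ is stable under $\alpha\mapsto\alpha^p$.

Suppose all $\mu_i<p$. Then $T_\mu$ has as a basis the monomials in $s_i=w_i\otimes1$ and $t_i=1\otimes w_i$, of degree $\mu_i$ for each $i$, applied to $v\otimes v$. By (5),
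$$b|_{T_\mu}=q\bigotimes_iS^{\mu_i}(\beta_i),\qquad \beta_i(s_i)=(1-\alpha_i)s_i+t_i,\quad \beta_i(t_i)=\alpha_is_i .$$
The matrix $\beta_i$ is not scalar and has eigenvalues $1$ and $-\alpha_i$. So for $m<p$ the operator $S^m(\beta_i)$ is a single unipotent Jordan block if $\alpha_i=-1$. Otherwise it is diagonalizable, with eigenvalues $(-\alpha_i)^j$ for $0\le j\le m$.

Lemma 5 gives $\dim R_\mu\le1$. Therefore
$$\dim\ker(1+b)_\mu\ \ge\ \tfrac12\prod_i(\mu_i+1)-1.\tag{7}$$
We also use the following remark. If $A$ has one-dimensional eigenspaces and $A'$ is invertible of size $m$, then the eigenspaces of $A\otimes A'$ have dimension at most $m$. This is seen by triangularizing $A'$. Below, omitted coordinates of $\mu$ are zero.

*Let $p$ be odd.* If $f\ge2$, take $\mu=(2,2)$. The eigenspaces of $S^2(\beta_1)$ are lines, so the kernel has dimension at most $3$, contrary to (7). Hence $f=1$ and $\alpha=\alpha_1\in\mathbb F_p$.

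Now take $\mu=p-1$. The kernel has dimension at least $(p-1)/2$. If $\alpha=-1$, this gives $p=3$ and $q=-1$. Otherwise $-\alpha$ has order $j\ge3$ dividing $p-1$. The eigenvalue $q$ of $b$ has multiplicity $(p-1)/j+1$, and the others have multiplicity $(p-1)/j$. So $q=-1$ and $(p-1)(j-2)\le2j$. This leaves $(p,j)=(5,4)$ and $(7,3)$. In both cases $\alpha$ generates $\mathbb F_p^\times$.

*Let $p=2$.* If some $\alpha_i=\alpha$ is not in $\mathbb F_4$, we may assume $(\alpha_1,\alpha_2,\alpha_3)=(\alpha,\alpha^2,\alpha^4)$. Then $\beta_1\otimes\beta_2$ has the distinct eigenvalues $1,\alpha,\alpha^2,\alpha^3$. For $\mu=(1,1,1)$ the kernel has dimension at most $2$, contrary to (7).

So the $\alpha_i$ come in pairs $\omega,\omega^2$. If there were two pairs, then for $\mu=(1,1,1,1)$ the eigenspaces of $b$ would have dimensions $6,5,5$, whereas (7) requires $7$. So there is one pair. Finally, (7) with $\mu=(1,1)$ gives $q^3=1$. ∎

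**Proposition 8.** *Assume (H) with $G$ non-abelian. Then $p=2$, $G/Z(G)\cong S_3$ and $q=1$. Moreover $\Gamma$ has exactly one nontrivial composition factor. It is $\mathbb F_2^2$, and $G$ acts on it as the full group $\mathrm{GL}_2(2)$.*

*Proof.* **Step 1: the case $G=\langle x,y\rangle$ with $x,y\in X$.**

By (6), $f\ge2$ would give $d_{e_1+e_2}\ge4$, and $p\ge5$ would give $d_{3e_1}\ge4$. So Lemma 6 gives $f=1$ and $p\le3$. Thus $W=k\otimes\Gamma_0$ for the unique nontrivial composition factor $\Gamma_0$ of $\Gamma$. By (1) and Lemma 6(c), $(1-x)W$ is a line. Hence $W=(1-x)W+(1-y)W$ has dimension at most $2$.

By Lemma 6(b), $xyx=yxy$. Put $y'=x^2yx^{-2}$. By (E4), $yy'=\theta x^{-4}$. If $y$ and $y'$ commute, then $x^4$ is central. If not, $yy'$ is conjugate to $xy$ by Lemma 6(a). Its centralizer then has order $3$ modulo $Z(G)$ and contains $x$, so $x^3$ is central. By (E4) and (E2), $G/Z(G)$ is a non-abelian quotient of $S_4$ or $A_4$. So it is $S_3$, $A_4$ or $S_4$. We exclude three cases.

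*The case $G/Z(G)\cong S_4$.* The root module $R_1$ is supported on $3$-cycles. By (P) it has a partner, which must be supported on odd permutations. This contradicts Corollary 4(a).

*The case $p=3$, $G/Z(G)\cong S_3$.* Let $P$ be the Sylow $3$-subgroup of the abelian preimage of $A_3$. Then $G/P$ is abelian, and $P/\Phi(P)$ has the nontrivial quotient $A_3$. So (4) contradicts Proposition 7.

*The case $p=3$, $G/Z(G)\cong A_4$.* The root module $E_1$ has support $X$. By (P) it has a partner $N$, and $\operatorname{supp}N$ is central by Corollary 4(b). Lemma 6(c), applied to both $(W,Y)$ and $(N,E_1)$, gives $\kappa(Y)=\kappa(E_1)=-1$.

On the other hand, $E_1\cong\bigoplus_{g\in X}(1-g)W\otimes Y_g$ by (1). Its braiding is that of $Y$ tensored with the maps
$$u\otimes u'\mapsto gu'\otimes u\qquad\big(u\in(1-g)W,\ u'\in(1-g')W\big).$$
If $\dim W=1$, then $g$ acts by $-1$ and these maps are $-1$. If $\dim W=2$, then $u\wedge u'\ne0$ for nonzero $u,u'$ along the Hurwitz orbit of $(x,y)$, and $gu'\wedge u=-u\wedge u'$. Either way $\kappa(E_1)=-\kappa(Y)$, a contradiction.

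Hence $p=2$. The nontrivial module $\Gamma_0$ is absolutely irreducible of dimension at most $2$, so $G$ maps onto $\mathrm{GL}_2(2)\cong S_3$. This excludes $A_4$, so $G/Z(G)\cong S_3$.

Finally, $x$ acts on $W$ as a transvection, so $(w-x\cdot w)v=0$ in $E$ by (1). By (5), $b$ acts as $q$ times the flip on the plane $(E^x\otimes E^x)_1$. The simple module $R_1$ lives on the noncommuting Hurwitz orbits, so its component on $\{(x,x)\}$ vanishes. Thus $1+b$ is singular on this plane, and $q=1$.

**Step 2: $G$ is always generated by two elements of $X$.**

Fix $x\in X$. For $g\in G$ put $y_0=g$ and $y_{i+1}=y_ixy_i^{-1}$. For $i\geq 1$ we have $y_i=[g,x,\dots,x]\,x$, with $i$ copies of $x$ in the iterated commutator. Baer's theorem [R, §12.3] says that if these commutators eventually vanish for every $g$, then $x$ lies in the Fitting subgroup. That would make $G$ nilpotent, contrary to (E2).

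So for some $g$ the sequence never reaches $x$. Take $y\in X$ in its periodic part. Then $y$ does not commute with $x$, and $y$ is conjugate to $x$ in $H=\langle x,y\rangle$.

The restriction of $W_1$ to $H$ has a nontrivial composition factor. Otherwise $H$ would act through a $p$-group, which is cyclic by (E2), so all of $x^H$ would act by one unipotent operator. By Lemma 6(a), any two noncommuting elements of $X$ would then act identically. So $G$ would act through an abelian $p$-group, and $W_1$ would be trivial.

Thus (H) restricts to $H$, and Step 1 gives $p=2$, $xyx=yxy$ and $x^2\in Z(H)$. The three pairs in the Hurwitz orbit of $(x,y)$ are conjugate under $xy$. So by Lemma 6(a), every noncommuting pair in $X$ is conjugate to $(x,y)$. It follows that any two elements of $X$ commute or satisfy the braid relation, and that all have the same central square $x^2$.

Also $X$ embeds in $G/Z(G)$. Indeed, suppose $u,\zeta u\in X$ with $\zeta$ central. Their braid relations with an element of $X$ not commuting with $u$ force $\zeta=1$.

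Suppose $X\ne x^H=\{x,y,xyx^{-1}\}$. Then some $z\in X\setminus x^H$ does not centralize $H$. Any two elements of $x^H$ generate $H$, so after renaming we may assume that $z$ commutes with neither $x$ nor $y$. Hypothesis (H) restricts to $K=\langle x,y,z\rangle$ and its generating class $x^K$.

The group $\bar K=K/\langle x^2\rangle$ is a quotient of the affine Weyl group $Q\rtimes S_3$, where $Q$ is the root lattice of type $A_2$. In that group $z\cdot xyx$ is translation by a root. In $\bar K$ it is a product of two elements of $X$, so it has order $n\in\{2,3\}$. Therefore $\bar K$ is a quotient of $(Q/nQ)\rtimes S_3$, whose class of reflections has $3n$ elements. Since $|x^K|$ divides $3n$ and exceeds $3$, it equals $3n$.

If $n=3$, then $|\bar K|$ divides $54$, so distinct involutions in $\bar K$ do not commute. Thus $x^K$ contains $72$ noncommuting ordered pairs. By Lemma 6(a) for $K$, and since their Hurwitz orbits have length $3$, they form a single $\bar K$-orbit. This is impossible.

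If $n=2$, then $\bar K\cong S_4$. Let $P$ be the Sylow $2$-subgroup of the nilpotent preimage of the normal four-group. Then $K/P$ is non-abelian and generated by $x,y$, and $P/\Phi(P)$ has a nontrivial composition factor. So (4) gives two nontrivial composition factors, contrary to Step 1.

Hence $X=x^H$ and $G=H$. ∎

## 6. The theorem in characteristic $p$

**Theorem 9.** *Let $\operatorname{char}k=p$, and suppose $G$ has a normal $p$-subgroup $P\not\le Z^*(G)$. Let $M$ be of finite type and supported on a generating class $X$. Then $\dim M_x=1$ for $x\in X$, the module $M$ has a constant cocycle $q$, and one of the following holds.*

1. *$X\cong\operatorname{Aff}(\mathbb F_n,\alpha)$, where $n\in\{3,4,5,7\}$ is a power of $p$ and $\alpha$ generates $\mathbb F_n^\times$. Here $q=-1$ if $n$ is odd, and $q^3=1$ if $n=4$.*
2. *$p=2$, $q=1$, and $X$ is isomorphic to the class of transpositions or of $4$-cycles in $S_4$.*

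The group $G/Z(G)$ is the inner automorphism group of the rack $X$. So it is $\mathrm{AGL}_1(n)$ in case 1 and $S_4$ in case 2.

*Proof.* We use induction on $|G|$. Let $\Gamma\le P$ be a minimal normal subgroup of $G$.

Suppose $\Gamma$ is central. It acts trivially on $M^{ss}$, which is therefore a module of finite type over $G/\Gamma$. Since $Z^*(G/\Gamma)=Z^*(G)/\Gamma$, induction applies. It shows that $\dim M$ is the size of the image of $X$. So $X$ maps bijectively onto its image, $\dim M_x=1$ and $M=M^{ss}$. The assertions follow.

Suppose $\Gamma$ is not central. Then it is a nontrivial simple $\mathbb F_p[G/\Gamma]$-module. First let $M$ be simple, with $x$ acting on $M_x$ by $q$. By Lemma 2(b), (H) holds for $(G/\Gamma,\Gamma)$ and a simple quotient $Y$ of $M_\Gamma$, with the same $q$.

If $G/\Gamma$ is abelian, Proposition 7 applies. It gives $G'=\Gamma=\mathbb F_n$ and $X=\Gamma x\cong\operatorname{Aff}(\mathbb F_n,\alpha)$, with $q$ as in case 1. Here $C_{G'}(x)=1$.

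If $G/\Gamma$ is non-abelian, Proposition 8 gives $p=2$, $q=1$ and $\Gamma=\mathbb F_2^2\le G'$. By (E3), $G'/\Gamma$ has order $3$, and it acts nontrivially on $\Gamma$. So $G'\cong A_4$. The conjugation map $G\to\operatorname{Aut}(G')=S_4$ is injective on $G'$, hence on $X\subseteq G'x$. It sends $x$ to an odd permutation, because $x$ inverts $G'/\Gamma$. So $X$ is as in case 2, and $|C_{G'}(x)|=2=p$.

In both cases $C_G(x)=\langle x\rangle C_{G'}(x)$ is abelian. Hence $\dim M_x=1$, and $C_{G'}(x)$ acts trivially on $M_x$. The cocycle is constant by (E2).

It remains to see that $M$ must be simple. Otherwise two composition factors, both supported on $X$, have a sum of finite type. In case 1 with $n\ge4$ this contradicts Corollary 4(b). In the other cases there are $x,y\in X$ with $xy$ a $3$-cycle, contrary to Lemma 3. ∎

## 7. Proof of Theorem 1

Let $N/Z^*(G)$ be an abelian minimal normal subgroup of $G/Z^*(G)$. One exists because $\operatorname{Rad}(G)\ne Z^*(G)$. Then $N$ is nilpotent. So for some prime $p$, the Sylow $p$-subgroup of $N$ is normal in $G$ and not contained in $Z^*(G)$.

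The module $V$ is finite-dimensional and induced from a representation of $C_G(x)$. After extending scalars, it is therefore defined over a number field. For each prime $s$, choose a $G$-stable graded lattice over a discrete valuation ring of residue characteristic $s$. Its reduction $\bar V$ over $\overline{\mathbb F}_s$ is of finite type.

Theorem 9, with $s=p$, shows that $\dim V_x=1$ and that $X$ is one of the listed racks. It also determines $\bar V$. It remains to find the cocycle of $V$.

Let $x$ act on $V_x$ by the root of unity $q$. On $V_x\otimes V_y$, the map $c^2$ is $q^{-2}$ times the diagonal action of $xy$. Hence on a Hurwitz orbit $O$ of length $\ell$, the map $(-c)^\ell$ is a root of unity $\eta_O$. For $\ell=1$ it is $-q$, and for $\ell=3$ it is $-\kappa(V)$.

**Lemma 10.** *Suppose $\eta_O\ne1$, but $\eta_O$ reduces to $1$ in characteristic $s$. Let $U\subseteq\bar V\otimes\bar V$ be the kernel of $1+c$ on the $G$-conjugates of $O$; it has one line for each conjugate. Then $\bar V\oplus U$ is of finite type.*

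*Proof.* The lattice generates a graded subalgebra of $\mathcal B(V)$ that is free of finite rank and closed under the coproduct. Since $\eta_O\ne1$, this algebra has no quadratic relations on the conjugates of $O$. So $U$ embeds in its reduction, where it is primitive. Apply Lemma 2(a). ∎

For $O=\{(x,x)\}$, the module $U$ is spanned by the vectors $\bar v_y\otimes\bar v_y$, of degree $y^2$. If $\bar V$ has constant cocycle $-1$, then $G$ acts on $U$ as on the permutation module $kX$.

**The racks of order $3$, $5$, $7$.** Here $q$ reduces to $-1$ modulo $p=|X|$. Suppose $q\ne-1$, and apply Lemma 10 to $\{(x,x)\}$. For $p=5,7$ the support of $U$ is not central, contrary to Corollary 4(b). For $p=3$ the central element $x^2$ acts trivially on $\bar V\oplus U$. Then (H) holds for $(G/\langle x^2\rangle,\mathbb F_3X)$, contrary to Proposition 8.

So $q=-1$. By (E3), $C_{G'}(x)=1$, and the cocycle is constant by (E2). This is case (A).

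**The racks of order $6$: the value of $q$.** In characteristic $2$, $\bar V$ is the permutation module $kX$. Suppose $q\ne-1$, and apply Lemma 10 to $\{(x,x)\}$. We may regard $\bar V\oplus U$ as a module over $S_4$, with $U$ supported in the normal four-group $P$. By Lemma 2(b), (H) holds for $S_3$ with $\Gamma=\mathbb F_2[X/P]\oplus P$. This has two nontrivial composition factors, contrary to Proposition 8. So $q=-1$.

**Transpositions.** The central element $x^2$ acts by $q^2=1$. The elements of $X$ corresponding to $(12),(23),(34)$ generate $G$ and satisfy the braid relations, so $V$ is a representation of $S_4$. It is induced from a character of $\langle(12),(34)\rangle$ with $(12)\mapsto-1$. There are two such characters, and they give the two modules on transpositions in (S).

**The tetrahedron and the $4$-cycles.** Put $m=3$ and $m=4$ respectively. Two noncommuting elements $x,y\in X$ generate $G$ and satisfy $xyx=yxy$. So $V$ is a representation of $\mathrm{Br}_3$, induced from the line $V_x$.

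By (E4), the stabilizer of that line is generated by $x$, $\theta$ and the conjugates of $x^m$. These conjugates act by $q^m$, since $x^m$ is central in $G$. With $t=xyx$, direct computation gives
$$c^3(v\otimes tv)=q^{-3}\,\theta v\otimes tv\qquad(v\in V_x).$$
So $\theta$ acts by $q^3\kappa$, where $\kappa=\kappa(V)$. Thus $V$ is determined by the pair $(q,\kappa)$.

By Theorem 9, $-\kappa$ reduces to $1$ in characteristic $2$. If $\kappa\ne-1$, Lemma 10 gives a module $U$ supported on $3$-cycles. This contradicts Corollary 4(b) for $m=3$ and Corollary 4(a) for $m=4$. So $\kappa=-1$.

For the $4$-cycles we now have $(q,\kappa)=(-1,-1)$, which is the constant cocycle $-1$.

For the tetrahedron, $q^{-1}x$ and $q^{-1}y$ define a representation of $\mathrm{SL}_2(3)$. By (E4), $(q^{-6}\theta)^2=1$ on $V$, so $q^6=\kappa^2=1$. We have $q\ne1$, since otherwise $v_x$ generates a polynomial algebra. If $-q$ had order $3$, Lemma 10 with $s=3$ and $O=\{(x,x)\}$ would contradict Corollary 4(b). So $q=-1$ or $q$ is a primitive cube root of unity. The modules in (T) have $\kappa=\epsilon q^3=-1$ and exactly these values of $q$, so $V$ is one of them.

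Each identification above is an equality of characters on the line $V_x$, so it holds over the original field. This proves Theorem 1. ∎

The main application in [AHV] follows at once.

**Corollary 11.** *In characteristic $0$, a Yetter–Drinfeld module of finite type over a group of odd order has commutative support. Over an algebraically closed field it is therefore of diagonal type.*

*Proof.* Suppose $x,y$ in the support do not commute, and put $K=\langle x,y\rangle$. If they are not conjugate in $K$, then Lemma 3 shows that $|K|$ is even. If they are, $K$ is solvable by the Feit–Thompson theorem and not nilpotent by (E2). Theorem 1 then shows that $K/Z(K)$ has even order. ∎
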